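\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{fait}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\impl}{\rightarrow}
\newcommand{\monster}{\mathcal U}
\DeclareMathOperator{\tp}{tp}

\title{Invariant types of dp-rank one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Simon's theorem that, in any theory, an invariant type of dp-rank 1 is definable or finitely satisfiable. The definition of dp-rank is applied once, to two coheir sequences. Apart from that, only compactness and the elementary properties of coheirs are used. The same argument works for types of op-dimension at most 1.
\end{abstract}
\maketitle

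A global type has two obvious ways of being invariant over a model $M$: it can be definable over $M$, or finitely satisfiable in $M$. The two can be mixed. For instance, over $(\mathbb Q,<)$, the product of the type at $+\infty$ with a coheir of an irrational cut is invariant and of neither kind. This example has dp-rank 2. The first main theorem of Simon's paper \cite{InvTypes} (Theorem 2.8 there) says that there is no example of rank 1.

\begin{thm}[Simon]\label{th_main}
Let $T$ be any complete theory, $M\models T$ and $p$ a global $M$-invariant type of dp-rank 1. Then $p$ is definable over $M$ or finitely satisfiable in $M$.
\end{thm}

This dichotomy is the base case of Simon and Starchenko's theorem on density of definable types \cite{SimStar}, and it underlies Laskowski's decomposition of invariant types in monadically NIP theories \cite{Las}. The purpose of this note is to simplify its proof.

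We know of two earlier proofs. The one in \cite{InvTypes} starts from a coheir which does not commute with $p$ and builds from it a sequence $J$, indiscernible over a saturated model $N$ but not over a realisation of $p|_N$. It then tests $J$ against every type finitely satisfiable in $N$. A covering argument on the space of those types yields a uniform description of $p|_N$, whose parameters are moved first to an intermediate saturated model and then to $M$ (\cite[Lemmas 2.6 and 2.7]{InvTypes}). The second proof, also by Simon \cite{InvNIP}, is an application of machinery developed there for NIP theories: a canonical retraction $F_N$ from invariant types to finitely satisfiable ones, a further type $R_N(p)$, and results on when $p$, $F_N(p)$ and $R_N(p)$ commute.

Our argument is closest to the first proof. From it we take the sequence $J$, the use of a base which is finitely satisfiable in $M$ over the relevant parameters, and the idea of finishing by pulling a consistent formula down to $M$. The new point is the choice of the other sequence. To satisfy $\phi(x;d)\in p$ in $M$, we take a single coheir sequence $I$ of $\tp(d/M)$ and build it \emph{before} $J$. Dp-rank 1 then gives at once an implication involving two terms of each sequence, and the parameters of its premise can be pulled down to $M$. The covering argument, the uniform description of $p$ and the saturated models all disappear, and nothing from NIP theory is needed.

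Section \ref{sec_setting} recalls the standard facts that we use. Theorem \ref{th_main} is proved in Sections \ref{sec_def} and \ref{sec_one}. In Section \ref{sec_op}, which is not needed for the theorem, we weaken its hypothesis.

\section{Setting and basic facts}\label{sec_setting}

We work in a monster model $\monster$ of an arbitrary complete theory $T$ in a language $L$. The letter $M$ denotes a small model, $A,B,C$ denote small sets, and lower case letters may denote tuples. We write $\psi^1$ for $\psi$ and $\psi^0$ for $\neg\psi$. A global type $p(x)$ is \emph{$M$-invariant} if, for each $\phi(x;y)\in L$, whether $\phi(x;d)\in p$ depends only on $\tp(d/M)$. It is \emph{definable over $M$} if each set $\{d:\phi(x;d)\in p\}$ is $M$-definable.

A type is \emph{finitely satisfiable} in a set $Y$ of tuples if each of its formulas has a solution in $Y$. When $Y$ consists of all tuples from $M$ of the right length, we say ``in $M$''. Every type over $M$ is finitely satisfiable in $M$, and its global extensions with this property are its \emph{coheirs}. A \emph{Morley sequence} of a global type $q$ over $B$ is a sequence $(b_i:i<\omega)$ with $b_i\models q|_{Bb_{<i}}$ for all $i$.

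\begin{fait}\label{fact_coheir}
Let $M\subseteq B$.
\begin{enumerate}
\item[(i)] A type, in possibly infinitely many variables, which is finitely satisfiable in $Y$ has a global extension finitely satisfiable in $Y$.
\item[(ii)] If $\tp(C/B)$ and $\tp(C'/BC)$ are finitely satisfiable in $M$, then so is $\tp(CC'/B)$.
\item[(iii)] If $I$ is indiscernible over $M$ and $\tp(C/MI)$ is finitely satisfiable in $M$, then $I$ is indiscernible over $MC$.
\item[(iv)] A global type finitely satisfiable in $M$ is $M$-invariant, and its Morley sequences over $B$ are indiscernible over $B$.
\end{enumerate}
\end{fait}

All of this is textbook material; see for example \cite[Section 2.2]{NIPbook}. For (i), take a limit along an ultrafilter on $Y$. For (ii), replace the parameters from $C'$, and then those from $C$, by tuples from $M$. For (iii), a formula over $MC$ distinguishing two increasing tuples from $I$ would give one over $M$.

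\subsection{Dp-rank}\label{sec_dprank}

Two sequences $I,J$ are \emph{mutually indiscernible} over $A$ if $I$ is indiscernible over $AJ$ and $J$ over $AI$. We use the same definition of dp-rank as \cite{InvTypes}.

\begin{defi}
A type $\pi(x)$ over $A$ has \emph{dp-rank at most 1} if, whenever $a\models\pi$ and $I,J$ are mutually indiscernible over $A$, one of $I,J$ is indiscernible over $Aa$.
\end{defi}

For a global type $p$, this is read in a larger monster model, with $A=\monster$. An $M$-invariant $p$ has an $M$-invariant extension to that larger model, and if the extension is definable over $M$ or finitely satisfiable in $M$, then so is $p$. After changing monster, it is therefore enough to prove Theorem \ref{th_main} when $p|_A$ has dp-rank at most 1 for some small $A\supseteq M$.

\section{Invariant types}

\subsection{Recognising non-definable types}\label{sec_def}

The next lemma is a form of one direction of \cite[Lemma 2.3]{InvTypes}. We prove it directly, without going through heirs.

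\begin{lemme}\label{lem_def}
Let $p(x)$ be $M$-invariant and not definable over $M$. Then there are $\psi(x;z)\in L$ and a global type $q(z)$ such that:

$\bullet_0$ $q$ is finitely satisfiable in $Y=\{m\in M^{|z|}:\neg\psi(x;m)\in p\}$;

$\bullet_1$ $\psi(x;b)\in p$ for every $b\models q|_M$.
\end{lemme}
\begin{proof}
Take $\psi(x;z)$ for which $p$ has no definition over $M$. By invariance, the sets $D_l=\{\tp(b/M):\psi^l(x;b)\in p\}$, $l=0,1$, partition $S_z(M)$. Let $F_l$ be the closure of the set of types in $D_l$ which are realised in $M$. Realised types are dense, so $F_0\cup F_1=S_z(M)$. If $F_l\subseteq D_l$ for both $l$, then $D_l=F_l$ for both $l$, so $D_1$ is clopen, contrary to the choice of $\psi$. Hence, replacing $\psi$ by $\neg\psi$ if necessary, some type lies in $F_0\cap D_1$. Being in $F_0$, it is finitely satisfiable in $Y$. Extend it to $q$ by Fact \ref{fact_coheir}(i).
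\end{proof}

\subsection{Dp-rank one}\label{sec_one}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $A\supseteq M$ be small, with $p|_A$ of dp-rank at most 1. Assume that $p$ is not definable over $M$ and take $\psi,Y,q$ from Lemma \ref{lem_def}. Given $\phi(x;y)\in L$ and $d$ with $\phi(x;d)\in p$, we look for a solution of $\phi(x;d)$ in $M$.

Let $I=(d_i:i<\omega)$ be a Morley sequence over $M$ of a coheir of $\tp(d/M)$. By Fact \ref{fact_coheir}(i), after moving $I$ by an automorphism over $M$, we may assume that $\tp(A/MI)$ is finitely satisfiable in $M$. Let $J=(b_j:j<\omega)$ be a Morley sequence of $q$ over $AI$. By Fact \ref{fact_coheir}(ii), the types $\tp(AJ/MI)$ and $\tp(d_1AJ/Md_0)$ are finitely satisfiable in $M$. By (iii) and (iv), $I$ and $J$ are mutually indiscernible over $A$.

Thus no realisation of $p|_A$ can distinguish both $d_0$ from $d_1$ and $b_0$ from $b_1$. By compactness, there is $\theta(x)\in p|_A$ such that
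\[
\models (\forall x)\big(\theta(x)\wedge\phi(x;d_1)\wedge\psi(x;b_0)\wedge\neg\psi(x;b_1)\impl\phi(x;d_0)\big).
\]
Since $b_1\models q|_{AIb_0}$, by $\bullet_0$ this remains true with $b_1$ replaced by some $m\in Y$. Write the new premise as $\chi(x;c)$, with $\chi(x;t)\in L(M)$ and $c$ a tuple from $d_1Ab_0$.

Each of the four conjuncts of $\chi(x;c)$ lies in $p$: the first by choice, the second by invariance, the third by $\bullet_1$ and the last because $m\in Y$. So $\chi(x;c)$ is consistent, and $c$ satisfies
\[
(\exists x)\chi(x;t)\ \wedge\ (\forall x)\big(\chi(x;t)\impl\phi(x;d_0)\big).
\]
As $\tp(c/Md_0)$ is finitely satisfiable in $M$, some $c'\in M$ satisfies this formula too. As $M$ is a model, $\chi(x;c')$ has a solution $a\in M$. Then $\phi(a;d_0)$ holds, and so does $\phi(a;d)$, because $d\equiv_M d_0$.
\end{proof}

\begin{rem}
The set $A$ is there only because the rank hypothesis is made on the global type. If $p|_M$ already has dp-rank at most 1, for example if $T$ is dp-minimal and $|x|=1$, one takes $A=M$ and there is no need to move $I$.
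\end{rem}

\subsection{Op-dimension one}\label{sec_op}

Using more terms of the same two sequences gives a stronger statement. An \emph{ird-pattern of depth 2} in a type $\pi(x)$ consists of formulas $\phi(x;y),\psi(x;z)$ and sequences $(d_i:i<\omega)$, $(b_j:j<\omega)$ such that, for all $k,l<\omega$, the set
\[
\pi(x)\cup\{\neg\phi(x;d_i):i<k\}\cup\{\phi(x;d_i):i\geq k\}\cup\{\psi(x;b_j):j<l\}\cup\{\neg\psi(x;b_j):j\geq l\}
\]
is consistent. Guingona and Hill \cite{GH} show that the types with no such pattern are exactly those of \emph{op-dimension} at most 1. Op-dimension is bounded by dp-rank and can be strictly smaller: it vanishes in stable theories.

\begin{prop}
Let $p$ be a global $M$-invariant type which is neither definable over $M$ nor finitely satisfiable in $M$. Then for every small $A\supseteq M$, there is an ird-pattern of depth 2 in $p|_A$. Hence Theorem \ref{th_main} holds for types of op-dimension at most 1.
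\end{prop}
\begin{proof}
Choose $\phi(x;d)\in p$ with no solution in $M$, and take $\psi,Y,q,I,J$ as in the previous proof; their construction did not use the rank hypothesis. Suppose that the set displayed above, with $\pi=p|_A$, is inconsistent for some $k,l$. Then for some $n>k,l$ and $\theta(x)\in p|_A$, the formula
\[
\theta(x)\wedge\bigwedge_{k\leq i<n}\phi(x;d_i)\wedge\bigwedge_{j<l}\psi(x;b_j)\wedge\bigwedge_{l\leq j<n}\neg\psi(x;b_j)
\]
implies $\bigvee_{i<k}\phi(x;d_i)$. By $\bullet_0$, we can replace $b_{n-1},\ldots,b_l$, in this order, by tuples from $Y$ while preserving the implication. The premise is now in $p$, hence consistent. Its parameters come from $d_{\geq k}AJ$, whose type over $Md_{<k}$ is finitely satisfiable in $M$ by Fact \ref{fact_coheir}(ii). As before, we obtain a consistent formula over $M$ which implies $\bigvee_{i<k}\phi(x;d_i)$. So some $\phi(x;d_i)$ has a solution in $M$, which is impossible since $d_i\equiv_M d$.
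\end{proof}

\end{document}
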